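# Sharp bounds for regular subspaces of bounded functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Whitmeyer asked for the largest affine subspace on which a degree-$d$ function $f:\mathbb F_2^n\to[-1,1]$ has all its nontrivial Fourier coefficients at most $\delta$. For fixed $d\ge3$ and small inverse-polynomial $\delta$, they placed the worst-case dimension between about $n^{1/d!}$ and $n^{1/(d-1)}$. We show that it is $\Theta(n^{1/d})$. More generally, we determine it up to absolute constants for $\delta\le n^{-2d}$, and, for fixed $d$, up to a factor $O(\log^2 n)$ for every $\delta$. Without a degree bound, the dimension drops from linear to logarithmic at $\delta\asymp1/n$. We also give explicit functions with no large regular subspace. The main tool is Gaussian domination, from statistical mechanics, applied to Gowers boxes.

## 1. Introduction

Write $f=\sum_\gamma\hat f(\gamma)\chi_\gamma$, where $\chi_\gamma(x)=(-1)^{\gamma\cdot x}$. The *degree* of $f$ is the largest Hamming weight $|\gamma|$ with $\hat f(\gamma)\ne0$. We call $f$ *$\delta$-regular* on an affine subspace $U$ if $|\mathbb E_U f\chi_\gamma|\le\delta$ for every $\chi_\gamma$ that is nonconstant on $U$. Define
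$$K_d(n,\delta)=\min_f\ \max\{\dim U: f\text{ is }\delta\text{-regular on }U\},$$
where $f:\mathbb F_2^n\to[-1,1]$ ranges over functions of degree at most $d$. In the notation of [IW], this is $n-\max_f\mathsf r(f,\delta)$. Logarithms are to base 2.

### Previous results

The density-increment argument of Roth and Meshulam gives $K_d(n,\delta)\ge n-1/\delta$ for every $d$ (see [IW]). This says nothing when $\delta\le1/n$. In that range, the best bounds we know of are those of Iyer and Whitmeyer [IW]:
$$K_d(n,\delta)=\Omega\left(\frac{n^{1/d!}}{\log^2(n/\delta)}\right),\qquad K_d(n,\delta)\le 2d\,n^{1/(d-1)}\quad\text{for }d\ge3,\ \delta<\tbinom nd^{-1}.$$

They posed two problems. The first is to narrow this gap. The second is to find explicit bounded functions, and explicit Boolean functions, with bounds comparable to those of their random examples.

For polynomials of degree $d$ over $\mathbb F_2$, Cohen and Tal [CT] found subspaces of dimension $\Omega(n^{1/(d-1)})$ on which the polynomial is constant. Their argument rests on the Chevalley–Warning theorem, which does not apply to real-valued functions.

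### New results

**Theorem 1.** There are absolute constants $c,R_0>0$ with the following property. Let $0<\delta\le n^{-2d}$ and $R=n/\log(1/\delta)$. If $R\ge R_0$ and $1\le d\le\log R$, then
$$c\,d\,(R\log R)^{1/d}\le K_d(n,\delta)\le32\,d\,(R\log R)^{1/d}.$$
The subspace in the lower bound can be chosen so that $f$ is pointwise within $\delta$ of a constant on it.

For example, $K_d(n,n^{-2d})=\Theta(d\,n^{1/d})$, uniformly for $d\le\frac12\log n$.

**Theorem 2.** Fix $d$. Let $n$ be large and $n^{-2d}\le\delta\le1/n$. Put
$$\Phi_j=\big(n\,(n\delta)^{2/j}\big)^{1/j}\quad(1\le j<d),\qquad\Phi_d=n^{1/d},\qquad\Phi=\max_{j\le d}\Phi_j.$$
Then $c_d\Phi\le K_d(n,\delta)\le C_d\Phi\log^2n$, where $c_d,C_d>0$ depend only on $d$.

For fixed $d$, these theorems cover every $\delta$. Indeed, by monotonicity $K_d=\Theta(n)$ when $\delta\ge1/n$, and $K_d=O(1)$ when $R$ is bounded. In particular, for every fixed $\alpha\ge1$,
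$$K_d(n,n^{-\alpha})=n^{\kappa+o(1)},\qquad\kappa=\max\left\{\frac1d,\ \max_{1\le j<d}\frac{j+2-2\alpha}{j^2}\right\}.$$
For $d=4$, say, $\kappa$ equals $3-2\alpha$ on $[1,\frac43]$, then $1-\alpha/2$ on $[\frac43,\frac32]$, and $\frac14$ from there on.

The last theorem concerns functions of unrestricted degree.

**Theorem 3.** There is an absolute constant $C$ such that the following hold for large $n$.

- **(a)** If $\delta<1/(4n)$, then $K_n(n,\delta)\le2\log n+8$.
- **(b)** There is a polynomial-time computable $f:\mathbb F_2^n\to[-1,1]$ that is not $n^{-C}$-regular on any affine subspace of dimension at least $C\log n$.
- **(c)** There is a polynomial-time computable $G:\mathbb F_2^n\to\{\pm1\}$ that is not $n^{-C}$-regular on any affine subspace of dimension at least $\log^Cn$.

Since $K_n(n,2/n)\ge n/2$, part (a) gives a threshold at $\delta\asymp1/n$. Parts (b) and (c) answer the second problem of [IW]: for every large constant $d$, they beat the dimension $2dn^{1/(d-1)}$ of the random examples at $\delta=n^{-d}$. These explicit functions do not have bounded degree.

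### Method

The proof in [IW] removes one Fourier level at a time, which is the source of the factorial. We treat all levels at once.

Restrict $f$ to a random $k$-dimensional box. A function of degree $d$ can show only about $\delta^{-k^d}$ essentially different patterns there. By the Gowers–Cauchy–Schwarz inequality, *a constant pattern is at least as likely as any other*. For suitable $k$, a constant pattern is therefore more likely than a degenerate box. This gives the lower bound in Theorem 1.

For Theorem 2 we weight each box by a Gaussian function of the pattern's standard deviation. We show that every nontrivial Fourier coefficient is then subgaussian.

These two steps are modelled on the chessboard estimate of Fröhlich and Lieb [FL], and on the Gaussian domination and infrared bound of Fröhlich, Simon and Spencer [FSS]. The upper bounds use random polynomials and a parity obstruction, as in [IW], together with a much smaller union bound.

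### Conventions

We identify vectors with their supports, and write $\binom k{\le d}=\sum_{i\le d}\binom ki$. If $U=x_0+W^\perp$, then
$$\mathbb E_Uf\chi_\gamma=\pm\sum_{\beta\in\gamma+W}\hat f(\beta)\chi_\beta(x_0),\tag{1}$$
and $\chi_\gamma$ is nonconstant on $U$ exactly when $\gamma\notin W$.

We use the standard fact that, for $0<\varepsilon\le1$, the unit ball of a $D$-dimensional normed space is covered by at most $(3/\varepsilon)^D$ balls of radius $\varepsilon$.

## 2. Constant patterns dominate

Let $\Omega$ be a finite set. A *random box* consists of $2k$ independent uniform elements $a_i^0,a_i^1\in\Omega$, for $i\in[k]$. Its *vertices* are the points $a^\omega=(a_1^{\omega_1},\dots,a_k^{\omega_k})\in\Omega^k$, for $\omega\in\{0,1\}^k$.

For $g:\Omega^k\to[0,\infty)$, put $[g]=\mathbb E\prod_\omega g(a^\omega)$. The Gowers–Cauchy–Schwarz inequality [GT, Lemma B.2], followed by the AM–GM inequality, states that for nonnegative functions $g_\omega$,
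$$\mathbb E\prod_\omega g_\omega(a^\omega)\le\prod_\omega[g_\omega]^{2^{-k}}\le2^{-k}\sum_\omega[g_\omega].\tag{2}$$

Fix a nonempty set $P\subseteq\Omega^k$ and a function $\varphi:\Omega^k\to\mathbb R$. A box is *proper* if all its vertices lie in $P$. Its *pattern* is the function $F(\omega)=\varphi(a^\omega)$. Norms, variances and Fourier coefficients of patterns refer to the uniform measure on $\{0,1\}^k$.

For $\sigma>0$ and $h:\{0,1\}^k\to\mathbb R$, define
$$Z(h)=\mathbb E\left[\mathbf 1_{\rm proper}\exp\left(-\frac{\operatorname{Var}(F-h)}{2\sigma^2}\right)\right].$$
Let $\mu$ be the probability measure on boxes with density $\mathbf 1_{\rm proper}\,e^{-\operatorname{Var}(F)/2\sigma^2}/Z(0)$.

**Lemma 4.** Let $h:\{0,1\}^k\to\mathbb R$ and $\delta\ge0$.

- **(a)** There is a real number $c$ with
$$\Pr[\text{proper},\ \|F-c\|_\infty\le\delta]\ \ge\ \Pr[\text{proper},\ \|F-h\|_\infty\le\delta].$$
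- **(b)** $Z(h)\le Z(0)$.
- **(c)** For every nonempty $S\subseteq[k]$, we have $\mu\big(|\hat F(S)|>\delta\big)\le2e^{-\delta^2/2\sigma^2}$.

*Proof.* (a) Let $g_\omega$ be the indicator of $\{a\in P:|\varphi(a)-h(\omega)|\le\delta\}$. By (2), the right-hand probability is at most $[g_\omega]$ for some $\omega$. Take $c=h(\omega)$.

(b) Every $u:\{0,1\}^k\to\mathbb R$ satisfies $\mathbb E_\omega(u-t)^2=\operatorname{Var}u+(\mathbb Eu-t)^2$. Hence
$$\int_{\mathbb R}e^{-\mathbb E_\omega(u-t)^2/2\sigma^2}\,dt=\sigma\sqrt{2\pi}\,e^{-\operatorname{Var}(u)/2\sigma^2}.$$
Put $g_t(a)=\mathbf 1_P(a)\exp\big(-(\varphi(a)-t)^2/(2^{k+1}\sigma^2)\big)$. Taking $u=F-h$ and applying (2) gives
$$\sigma\sqrt{2\pi}\,Z(h)=\int\mathbb E\prod_\omega g_{t+h(\omega)}(a^\omega)\,dt\le2^{-k}\sum_\omega\int[g_{t+h(\omega)}]\,dt.$$
By translation invariance, each integral on the right equals $\int[g_t]\,dt=\sigma\sqrt{2\pi}\,Z(0)$.

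(c) Take $h=t\chi_S$. Then $\operatorname{Var}(F-h)=\operatorname{Var}F-2t\hat F(S)+t^2$, so (b) reads
$$\mathbb E_\mu\, e^{t\hat F(S)/\sigma^2}\le e^{t^2/2\sigma^2}.$$
Apply Markov's inequality with $t=\pm\delta$. ∎

## 3. The lower bound in Theorem 1

### Boxes in the cube

Fix $x_0\in\mathbb F_2^n$, a set $J\subseteq[n]$, and positive integers $k,m$ with
$$N:=km\le|J|/4.$$
Take $\Omega=J^m$. For a tuple $b\in\Omega$, let $e(b)=e_{b_1}+\dots+e_{b_m}$. For $a\in\Omega^k$, let
$$x(a)=x_0+\sum_ie(a_i),\qquad\varphi(a)=f(x(a)).$$
Let $P$ be the set of $a\in\Omega^k$ whose $N$ entries are all distinct.

Given a box, put $y=x(a^{\mathbf 0})$ and $w_i=e(a_i^0)+e(a_i^1)$. Then $x(a^\omega)=y+\sum_i\omega_iw_i$, and these points form an affine subspace $U$. The map $\omega\mapsto x(a^\omega)$ carries the uniform measure to the uniform measure on $U$. It pulls each nonconstant character on $U$ back to $\pm\chi_S$ for some $S\neq\emptyset$. So $f$ is $\delta$-regular on $U$ whenever $|\hat F(S)|\le\delta$ for all $S\ne\emptyset$.

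Expanding $f$ gives
$$\hat F(S)=\sum_{\gamma:\,S(\gamma)=S}\hat f(\gamma)\chi_\gamma(y),\qquad\text{where }S(\gamma)=\{i:\gamma\cdot w_i=1\}.\tag{3}$$
In a proper box the $w_i$ have disjoint supports, because any two tuples with different lower indices occur in a common vertex. Hence $|S(\gamma)|\le|\gamma|$. So **in a proper box, $\deg F\le\deg f$.**

Call a box *generic* if all its $2N$ entries are distinct. Generic boxes are proper, and
$$\Pr[\text{generic}]\ge(1-2N/|J|)^{2N}\ge4^{-N}.\tag{4}$$

Call a box *collapsed* if $a_i^1$ is a rearrangement of $a_i^0$ for at least $k/2$ indices $i$. For each $i$ this happens independently, with probability at most $m!/|J|^m\le(4k)^{-m}$. Therefore
$$\Pr[\text{collapsed}]\le2^k(4k)^{-N/2}\le k^{-N/2}.\tag{5}$$
A proper box that is not collapsed has more than $k/2$ nonzero vectors $w_i$, so $\dim U>k/2$.

**Proposition 5.** Suppose $256\le k\le n/4$, $0<\delta\le1$, and
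$$\binom k{\le d}\log(3/\delta)\le\frac{n\log k}{32}.$$
Then every $f:\mathbb F_2^n\to[-1,1]$ of degree at most $d$ is within $\delta$ of a constant on some affine subspace of dimension greater than $k/2$.

*Proof.* Take $J=[n]$, $x_0=0$ and $m=\lfloor n/(4k)\rfloor$, so that $N>n/8$. Let $D=\binom k{\le d}$.

The patterns of proper boxes lie in the sup-norm unit ball of a $D$-dimensional space. By (4) and the covering bound, some $h$ satisfies
$$\Pr[\text{proper},\ \|F-h\|_\infty\le\delta]\ge4^{-N}(\delta/3)^D.$$
By Lemma 4(a), we may take $h$ to be constant.

The hypotheses give $4^{-N}\ge k^{-N/4}$ and $(\delta/3)^D>k^{-N/4}$. So the probability exceeds $k^{-N/2}$. By (5), some box in this event is not collapsed. ∎

**Proof of the lower bound in Theorem 1.** Put $M=R\log R$ and $k=\lfloor dM^{1/d}/(128e)\rfloor$. Since $dM^{1/d}\ge e\ln M$, a large $R_0$ ensures $k\ge2^{64}$. We claim that
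$$\binom k{\le d}\le\frac{R\log k}{64}.\tag{6}$$

If $k\le d$, the left side is $2^k\le R$, and (6) follows. If $k>d$, the left side is at most
$$(ek/d)^d\le128^{-d}M\le\frac{R\log R}{128d}.$$
Also $k^2\ge256e\,k\ge R^{1/d}$, so $(\log R)/d\le2\log k$. This proves (6).

From (6) we get $k/\log k\le R/64\le n/(128\log n)$, so $k\le n/4$. Finally, $\log(3/\delta)\le2n/R$, so (6) gives the remaining hypothesis of Proposition 5. A function within $\delta$ of a constant on $U$ is $\delta$-regular on $U$. ∎

The same proof applies to polynomials with values in any finite abelian group.

**Corollary 6.** Let $A$ be a finite abelian group, and let $f:\{0,1\}^n\to A$ be a multilinear polynomial of degree at most $d$ with coefficients in $A$. Suppose $256\le k\le n/4$ and $\binom k{\le d}\log|A|\le(n\log k)/32$. Then $f$ is constant on an affine subspace of $\mathbb F_2^n$ of dimension greater than $k/2$.

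*Proof.* In a proper box, each coordinate of $x(a^\omega)$ is $0$, $1$, $\omega_i$ or $1-\omega_i$. So there are at most $|A|^D$ patterns. Label the elements of $A$ by distinct reals, apply Lemma 4(a) with $\delta=0$, and finish as in Proposition 5. ∎

An integer-valued function has integer coefficients in the variables $x_i\in\{0,1\}$. So Corollary 6, with $A=\mathbb Z/(C+1)\mathbb Z$, applies to functions $\mathbb F_2^n\to\{0,\dots,C\}$ of degree $d$. This improves the exponent in the affine-disperser bound of [IW] from $1/d!$ to $1/d$.

## 4. The lower bound in Theorem 2

Theorem 1 and monotonicity give $K_d(n,\delta)\ge K_d(n,n^{-2d})\ge c_d\Phi_d$. It remains to prove $K_d(n,\delta)\ge c_d\Phi_j$ for each $j<d$ with $\Phi_j\ge n^{1/d}$. Fix such a $j$. The constants $C_1,C_2,\dots$ below depend only on $d$.

**Step 1: coordinates of low influence.** Let $f_i(x)=(f(x)-f(x+e_i))/2$. For $f:\mathbb F_2^n\to[-1,1]$ of degree at most $d$, Filmus, Hatami, Keller and Lifshitz [FHKL] proved that $\sum_i\|f_i\|_1\le d^2$. As in their paper, we combine this with the hypercontractive bound $\|f_i\|_2\le e^d\|f_i\|_1$ [OD, Theorem 9.22].

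It follows that $J=\{i:\|f_i\|_2\le2d^2e^d/n\}$ has size at least $n/2$, and that
$$\sum_{\gamma\cap J\ne\emptyset}\hat f(\gamma)^2\le\sum_{i\in J}\|f_i\|_2^2\le C_1/n.\tag{7}$$

**Step 2: parameters.** Let $\varepsilon\le1/8$ be a positive constant, to be chosen in terms of $d$. Use the boxes of Section 3 with this $J$ and with
$$k=\lfloor\varepsilon^2\Phi_j\rfloor,\qquad m=\lfloor\varepsilon\Phi_j^j/k\rfloor.$$
Then $\varepsilon\Phi_j^j/2\le N\le\varepsilon\Phi_j^j\le|J|/4$. For large $n$,
$$(N/n)^j\le\varepsilon(n\delta)^2,\qquad\binom k{\le j}\le2k^j\le4\varepsilon N,\qquad k\ge n^{1/(2d)}.\tag{8}$$

**Step 3: the high levels.** Let $F^{>j}$ be the part of $F$ of degree greater than $j$. For a fixed box and a uniform $x_0$, the point $y$ is uniform. So (3) gives
$$\mathbb E_{x_0}\|F^{>j}\|_2^2=\sum_{\gamma:\,|S(\gamma)|>j}\hat f(\gamma)^2.$$

Condition on the box being generic. Its entries then form a uniform $2N$-subset of $J$. The event $|S(\gamma)|>j$ requires this subset to contain $j+1$ elements of $\gamma$. For $|\gamma|\le d$, this has probability at most $2^d(4N/n)^{j+1}$, and it is impossible unless $\gamma$ meets $J$. By (7) and (8),
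$$\mathbb E_{x_0}\,\mathbb E\big[\|F^{>j}\|_2^2\ \big|\ \text{generic}\big]\le C_2\,\varepsilon N\delta^2.$$

Fix an $x_0$ for which the inner expectation obeys this bound. By Markov's inequality and (4),
$$\Pr\big[\text{proper},\ \|F^{>j}\|_2^2\le2C_2\varepsilon N\delta^2\big]\ge\tfrac12\,4^{-N}.$$

**Step 4: the low levels.** Put $\sigma^2=\delta^2/(4d\ln n)$. The function $F-F^{>j}$ lies in the $L^2$ unit ball of a space of dimension at most $4\varepsilon N$. Covering this ball by balls of radius $\sigma$, we find an $h$ with
$$\Pr\big[\text{proper},\ \|F-h\|_2^2\le\sigma^2+2C_2\varepsilon N\delta^2\big]\ge\tfrac12\,4^{-N}(\sigma/3)^{4\varepsilon N}.$$
Since $\operatorname{Var}(F-h)\le\|F-h\|_2^2$ and $\delta\ge n^{-2d}$, Lemma 4(b) gives
$$Z(0)\ge Z(h)\ge\tfrac12\,4^{-N}(\sigma/3)^{4\varepsilon N}\,e^{-1/2-4dC_2\varepsilon N\ln n}\ge4^{-N-1}n^{-C_3\varepsilon N}.$$

**Step 5: sampling from $\mu$.** Choose $\varepsilon$ so that $C_3\varepsilon\le1/(8d)$. The density of $\mu$ is at most $1/Z(0)$. So by (5) and (8), for large $n$,
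$$\mu(\text{collapsed})\le k^{-N/2}/Z(0)\le4^{N+1}n^{-N/(8d)}<\tfrac12.$$

The measure $\mu$ is supported on proper boxes, where $\hat F(S)=0$ for $|S|>d$. At most $n^d$ nonempty sets $S$ remain. Lemma 4(c) therefore gives
$$\mu\big(|\hat F(S)|>\delta\text{ for some }S\ne\emptyset\big)\le2n^de^{-2d\ln n}<\tfrac12.$$

Some proper box avoids both events. On its subspace $U$, the function $f$ is $\delta$-regular, and $\dim U>k/2\ge c_d\Phi_j$. ∎

## 5. The upper bounds

### Counting subspaces by type

Let $B=\{\gamma\in\mathbb F_2^n:|\gamma|\le d\}$. The *type* of a subspace $W$ is the partition of $B$ induced by the cosets of $W$. Since $0\in B$, the type determines $B\cap W$. It therefore determines the set
$$I(W)=\{i:e_i\notin W\}.$$

By (1), whether a function of degree at most $d$ is $\delta$-regular on $x_0+W^\perp$ depends only on $x_0$ and the type of $W$. There are far fewer types than subspaces.

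**Lemma 7.** Consider the subspaces $W$ such that $|I(W)|=N$ and the vectors $e_i$, $i\in I(W)$, lie in at most $t$ cosets of $W$. These subspaces have at most $\binom nN(t+1)^{(2d+1)N}$ types.

*Proof.* First specify $I(W)$ and its partition according to the coset of $e_i$. There are at most $\binom nNt^N$ choices. Let $Q$ consist of the least element of each part, so $|Q|\le\min(t,N)$.

Next specify the span $W_0$ of those vectors of $W$ that are supported on $Q$ and have weight at most $2d$. It is spanned by $N$ such vectors, allowing zeros. So there are at most $(t+1)^{2dN}$ choices.

These data determine the type. Given $\gamma,\gamma'\in B$, write $\gamma+\gamma'$ as a sum of at most $2d$ basis vectors. Delete those that lie in $W$, and replace each of the others by its representative in $Q$. The result is congruent to $\gamma+\gamma'$ modulo $W$, is supported on $Q$, and has weight at most $2d$. So it lies in $W$ if and only if it lies in $W_0$. ∎

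### Proof of the upper bound in Theorem 1

Let
$$f=n^{-d}\sum_{\gamma\in B\setminus\{0\}}\xi_\gamma\chi_\gamma,$$
where the $\xi_\gamma$ are independent and uniform in $[-1,1]$. Then $|f|\le1$.

Let $T(W)$ be the number of cosets other than $W$ that meet $B$. By (1), these cosets give $T(W)$ independent coefficients on $x_0+W^\perp$. Each has magnitude at most $\delta$ with probability at most $\delta n^d\le\delta^{1/2}$. So $f$ is $\delta$-regular on $x_0+W^\perp$ with probability at most $\delta^{T(W)/2}$.

By Lemma 7, the number of pairs $(x_0,\text{type})$ with a given value $T\ge3$ is at most
$$4^n(T+1)^{(2d+1)n}\le(T+1)^{4dn}.$$

Put $T_0=32dR\log R$. Since $d\le\log R$ and $R\ge R_0$, we have $T_0+1\le R^2$. Thus $4d\log(T+1)\le T/(4R)$ holds at $T=T_0$, and hence for all $T\ge T_0$. Equivalently, $(T+1)^{4dn}\le\delta^{-T/4}$.

The probability that $f$ is $\delta$-regular on some subspace with $T(W)\ge T_0$ is therefore at most $\sum_{T\ge T_0}\delta^{T/4}<1$. Fix an $f$ for which there is no such subspace.

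Suppose $f$ is $\delta$-regular on $x_0+W^\perp$, of dimension $k$. We may assume $k\ge d$. Some $k$ standard basis vectors are independent modulo $W$, so
$$(k/d)^d\le\binom kd\le T(W)<T_0.$$
As $(32d)^{1/d}\le32$, we get $k\le32d(R\log R)^{1/d}$. ∎

### Proof of the upper bound in Theorem 2

For $d=1$ we have $\Phi=n$, so assume $d\ge2$. Put
$$\Delta=\frac1{32d(n\delta)^2},\qquad q_j=\min\{\tfrac12,\ \Delta n^{1-j}\}.$$
Form a random set $H\subseteq B$ by including each vector of weight $j\in\{2,\dots,d\}$ independently with probability $q_j$. By Markov's inequality, $|H|\le2dn\Delta$ with probability at least $\frac12$.

For any such $H$, Hoeffding's inequality and a union bound over $x$ give signs with $\|\sum_{\gamma\in H}\pm\chi_\gamma\|_\infty\le2\sqrt{n|H|}$. With these signs,
$$f=2\delta\sum_{\gamma\in H}\pm\chi_\gamma\qquad\text{satisfies}\qquad|f|\le4\delta n\sqrt{2d\Delta}=1.$$

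Call $W$ *even* if every coset other than $W$ contains an even number of elements of $H$. By (1), if $f$ is $\delta$-regular on $x_0+W^\perp$, then $W$ is even. Evenness depends only on the type. It also passes to every $W'\supseteq W$, because a nontrivial coset of $W'$ is a union of nontrivial cosets of $W$.

It suffices to show that, with probability at least $\frac23$, every even $W$ has codimension $O_d(\Phi\log^2n)$.

**Parameters.** Let $\Lambda=\frac52(2d)^d\ln\big(4(n+1)^{4d}\big)$. Put $N_j=n(\Lambda/\Delta)^{1/j}$ for $1\le j<d$, and $N_d=n$. Define
$$s=\Big\lceil\max\Big\{d,\ N_1,\ \max_{2\le j\le d}(\Lambda N_j)^{1/j}\Big\}\Big\rceil.$$
Since $N_j=(32d\Lambda)^{1/j}\Phi_j^j$ for $j<d$, we have $s=O_d(\Phi\log n)$.

For $s<N\le n$, let $j$ be the least index with $N\le N_j$. Then $j\ge2$ and $N>N_{j-1}$, so
$$s^j\ge\Lambda N\qquad\text{and}\qquad\Delta n^{1-j}N^j\ge\Lambda N.\tag{9}$$

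**Reduction to spread subspaces.** Call $W$ *spread* if $|I(W')|>|I(W)|/2$ for every $W'\supseteq W$ with $\dim W'\le\dim W+s$.

Every $W$ of codimension greater than $s(\log n+1)$ lies in a spread subspace. To see this, repeatedly replace $W$ by a subspace $W'$ that violates the definition. After $\lfloor\log n\rfloor+1$ replacements, $I$ would be empty while the codimension was still positive, which is impossible.

So it suffices to show that, with probability at least $\frac23$, no spread subspace is even.

**One spread subspace.** Let $W$ be spread and let $N=|I(W)|$. Adjoining $\min(s,N)$ of the vectors $e_i$, $i\in I(W)$, to $W$ shows that $N>2s$. Choose $j$ as in (9). For each coset $\mathcal C\ne W$, let $r_{\mathcal C}$ be the number of vectors of weight $j$ in $\mathcal C$.

Choose indices $b_1,\dots,b_s$ in turn, with $b_l$ uniform in $I(W+\langle e_{b_1},\dots,e_{b_{l-1}}\rangle)$. Each step has more than $N/2$ options. Hence a given $j$-set lies in $\{b_1,\dots,b_s\}$ with probability at most $\rho=(2s/N)^j$.

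The vectors $e_{b_l}$ are independent modulo $W$. So the $j$-subsets of $\{b_1,\dots,b_s\}$ lie in distinct nontrivial cosets. Taking expectations gives
$$\sum_{\mathcal C\ne W}\min(1,\rho r_{\mathcal C})\ge\binom sj\ge(s/j)^j.$$
Since $\min(1,uv)\ge\min(1,u)\min(1,v)$ for $u,v\ge0$, it follows that
$$\sum_{\mathcal C\ne W}\min(1,q_jr_{\mathcal C})\ge j^{-j}\min\{s^j,\ q_j(N/2)^j\}\ge(2d)^{-d}\Lambda N.\tag{10}$$
The last step uses (9), together with $N>2s$ in the case $q_j=\frac12$.

Condition on the elements of $H$ of weight other than $j$. The cosets $\mathcal C\neq W$ then have independent parities. Each is even with probability at most
$$\frac{1+(1-2q_j)^{r_{\mathcal C}}}2\le\frac{1+e^{-2q_jr_{\mathcal C}}}2\le\exp\big(-\tfrac25\min(1,q_jr_{\mathcal C})\big).$$
By (10) and the choice of $\Lambda$,
$$\Pr[W\text{ is even}]\le4^{-N}(n+1)^{-4dN}.$$

**Union bound.** By Lemma 7 with $t=N$, at most $(n+1)^{4dN}$ types have $|I(W)|=N$. So some spread subspace is even with probability at most $\sum_{N\ge1}4^{-N}=\frac13$. Therefore
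$$K_d(n,\delta)\le s(\log n+1)=O_d(\Phi\log^2n).\qquad∎$$

## 6. Unrestricted degree: proof of Theorem 3

### Part (a)

Choose $\gamma_1,\dots,\gamma_{4n}\in\mathbb F_2^n$ independently and uniformly, and let $f=\frac1{4n}\sum_i\chi_{\gamma_i}$. Put $k=\lfloor2\log n\rfloor+9$.

Suppose $f$ is $\delta$-regular on a subspace of dimension at least $k$. As in Section 5, some $W$ of codimension exactly $k$ is then even for the multiset $\{\gamma_i\}$. For such a $W$, at least $2n$ of the $\gamma_i$ lie in $W$ or in the coset of an earlier $\gamma_{i'}$.

For a fixed $W$, this has probability at most $2^{4n}(4n2^{-k})^{2n}$. There are at most $2^{nk}$ choices of $W$. The total probability is thus at most $\big((16n)^22^{-k}\big)^n<1$. ∎

The logarithmic order is optimal for $\delta\ge2^{-\sqrt n}$, by Proposition 5 with $k=\lfloor\frac14\log n\rfloor$.

### Part (b)

We use two constructions of Li, both computable in polynomial time.

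- **Non-malleable affine extractor** [L23, Theorem 1.12]. There is a constant $\theta>0$ and, for all large $r$, a map $\mathrm{nm}:\mathbb F_2^r\to\mathbb F_2$ with the following property. Let $Y$ be uniform on an affine subspace of dimension at least $(1-\theta)r$, and let $A:\mathbb F_2^r\to\mathbb F_2^r$ be affine with no fixed point. Then $(\mathrm{nm}(Y),\mathrm{nm}(AY))$ is within statistical distance $2^{-\theta r}$ of $(\zeta,\mathrm{nm}(AY))$, where $\zeta$ is an independent uniform bit.
- **Affine extractor** [L16]. There is a constant $C_0$ such that, for $k\ge\log^{C_0}n$, some map from $\mathbb F_2^n$ to $k^{\Omega(1)}$ bits is $n^{-\Omega(1)}$-close to uniform on every affine subspace of dimension at least $k$.

We run over all seeds of a linear hash, and use non-malleability to decorrelate different seeds. This strategy is familiar from extractor constructions [CZ, L16].

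Put $t=\lceil10/\theta\rceil$, $\ell=t\lceil\log(n+1)\rceil$, $r=(t+9)\ell$ and $q=2^{4\ell}$. Note that $2^r=n^{O(1)}$. Fix a surjective $\mathbb F_2$-linear map $\pi:\mathbb F_q\to\mathbb F_2^\ell$.

A *seed* $z\in\mathbb F_2^{9\ell}$ encodes two elements $a,b\in\mathbb F_q$ and a partition of $[n]$ into consecutive intervals $I_1,\dots,I_t$. It defines the linear map
$$L_z(x)=\Big(\pi\Big(b\sum_{i\in I_u}x_ia^i\Big)\Big)_{u\le t}\in\mathbb F_2^{t\ell}.$$
For strings $z$ that encode nothing, put $L_z=0$.

**Claim.** If $V$ is a subspace with $\dim V\ge2t\ell$, then some $L_z$ maps $V$ onto $\mathbb F_2^{t\ell}$.

*Proof.* Take a basis of $V$ whose first nonzero positions are distinct. Choose the intervals so that each contains at least $2\ell$ of these positions. Let $V_u$ be spanned by $2\ell$ basis vectors whose first nonzero positions lie in $I_u$.

A nonzero vector of $V_u$ vanishes on the earlier intervals but not on $I_u$. By triangularity, it suffices that the $u$-th component of $L_z$ maps $V_u$ onto $\mathbb F_2^\ell$ for every $u$.

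Choose $a$ and $b$ at random. The map $x\mapsto\sum_{i\in I_u}x_ia^i$ is injective on $V_u$, except with probability at most $2^{2\ell}n/q\le2^{-\ell}$. Suppose it is injective. For each nonzero linear functional $\lambda$ on $\mathbb F_2^\ell$, the functional $v\mapsto\lambda(\pi(bv))$ is uniformly random. So it vanishes on the image of $V_u$ with probability $2^{-2\ell}$.

Summing over $\lambda$ and $u$, the failure probability is at most $2t2^{-\ell}<1$. ∎

Define
$$g_z(x)=(-1)^{\mathrm{nm}(z,L_zx)},\qquad f=2^{-9\ell}\sum_zg_z.$$
Then $f$ is computable in polynomial time. Let $U=x_0+V$ with $\dim V\ge2t\ell$, and take $z$ from the Claim. Choose a subspace $V'\subseteq V$ on which $L_z$ is a bijection onto $\mathbb F_2^{t\ell}$.

Fix $z'\ne z$, and let $x$ be uniform on one coset of $V'$ in $U$. Then $Y=(z,L_zx)$ is uniform on an affine subspace of dimension $t\ell\ge(1-\theta)r$. On this coset, $L_{z'}x=A_0(L_zx)$ for some affine map $A_0$. The affine map
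$$A(v,y)=(v+z+z',\,A_0y)$$
has no fixed point, and it sends $Y$ to $(z',L_{z'}x)$.

Apply the extractor property and average over the cosets. Since $\theta r\ge10\ell$, we get
$$|\mathbb E_Ug_z|\le\eta,\qquad|\mathbb E_Ug_zg_{z'}|\le\eta,\qquad\text{where }\eta=2^{1-10\ell}.$$
Hence $\mathbb E_Ufg_z\ge2^{-9\ell}-\eta>\eta$. If $f$ were constant on $U$, this expectation would be at most $\eta$. So $f$ is nonconstant on $U$.

Each $g_z$ is a $\pm1$-valued function of $t\ell$ linear forms. Its Fourier coefficients are therefore integer multiples of $2^{-t\ell}$, and $\sum_\gamma|\hat g_z(\gamma)|\le2^{t\ell}$. By (1), all coefficients of $f$ on $U$ are integer multiples of $2^{-r}$. Since $f$ is nonconstant on $U$, some nontrivial coefficient has magnitude at least $2^{-r}=n^{-O(1)}$. ∎

### Part (c)

Pad the input with zeros to a sufficiently large polynomial length, and apply the extractor of [L16]. This gives a map $\mathrm{Ext}:\mathbb F_2^n\to\mathbb F_2^{9\ell}$ with error at most $2^{-2r-1}$ on all affine subspaces of dimension at least $k_0=\log^{O(1)}n$. Put
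$$G(x)=g_{\mathrm{Ext}(x)}(x).$$

Let $\dim U>\max(k_0,2t\ell)$. Splitting $U$ according to the value of $\chi_\gamma$ shows that, for all $z$ and $\gamma$,
$$\big|\mathbb E_U(\mathbf 1_{\mathrm{Ext}=z}-2^{-9\ell})\chi_\gamma\big|\le2^{-2r-1}.$$
Now $G-f=\sum_z(\mathbf 1_{\mathrm{Ext}=z}-2^{-9\ell})g_z$. Expanding each $g_z$ in characters gives, for every $\gamma$,
$$|\mathbb E_U(G-f)\chi_\gamma|\le2^{9\ell}\,2^{t\ell}\,2^{-2r-1}=2^{-r-1}.$$
By the proof of (b), $G$ therefore has a nontrivial coefficient on $U$ of magnitude at least $2^{-r-1}$. ∎

## 7. What remains open

Theorem 2 leaves a factor $\log^2n$ between the two bounds. Our lower bounds on $K_d$ are existence proofs, and give no efficient algorithm for finding the subspace. We also do not know explicit functions of bounded degree that match the upper bounds in Theorems 1 and 2.
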